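\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{fullpage}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Nm}{\mathrm{N}}
\newcommand{\Amp}{\mathrm{Amp}}
\newcommand{\Proj}{\mathrm{Proj}}
\newcommand{\Coh}{\mathrm{Coh}}
\newcommand{\bs}{\backslash}
\newcommand{\eps}{\varepsilon}
\newcommand{\End}{\operatorname{End}}
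\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\title{The entanglement problem for Hecke eigenforms on definite quaternion algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be an $L^2$-normalized Hecke eigenform of fixed level on a totally definite quaternion algebra over a totally real field of degree $d\geq 2$. Its values lie in a tensor product of $d$ representations of $\SO(3)$. Divide the factors into two groups, and let $D$ be the smaller of the two resulting dimensions. We prove that for any $\eta>0$, the $D^{1-\eta}$ largest Schmidt coefficients of $\phi$ carry mass $O(D^{-\delta})$, with $\delta>0$ depending only on $\eta$ and $d$. Consequently, every eigenform has asymptotically maximal entanglement entropy, and every factorizable vector beats the local sup-norm bound by a power of $D$.
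\end{abstract}

\maketitle

\section{Introduction}

Let $V$ and $V'$ be Hilbert spaces with $D=\dim V\leq\dim V'<\infty$. A nonzero vector $a\in V\otimes V'$ can be read as a matrix, and its singular values $s_1(a)\geq\dotsb\geq s_D(a)$ are called its Schmidt coefficients. With $p_i:=s_i(a)^2/\|a\|^2$, the entanglement entropy of $a$ is $\Ent(a):=-\sum_i p_i\log p_i$. The trivial bounds
\begin{equation}\label{eq:trivial}
s_1(a)\leq\|a\|,\qquad 0\leq\Ent(a)\leq\log D
\end{equation}
cannot be improved in general. A product vector has entropy zero, while a random vector has entropy $\log D-O(1)$ on average \cite{Page}. By the entanglement problem we mean the question whether all eigenstates of a given deterministic system behave like random vectors in this respect, that is, whether their entropy is $(1+o(1))\log D$.

The question originates in quantum chaos. The random matrix model predicts a positive answer when two subsystems are coupled chaotically. A standard test case is a pair of large spins, where $V$ and $V'$ are irreducible representations of the rotation group. There the prediction is well supported numerically \cite{BandyopadhyayLakshminarayan}, \cite{HerrmannEtAl}, but to our knowledge it is unproved. It is of a different nature from quantum unique ergodicity: a product of two equidistributed states is equidistributed, yet it has no entanglement. Hecke operators provide an arithmetic model of coupled spins. Over $\QQ$, they are the averages of rotations studied by Lubotzky, Phillips and Sarnak \cite{LPS}. Over a totally real field, they act on several spins at once, through Galois conjugate rotations.

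For Hecke eigenforms, the closest earlier results belong to the sup-norm problem. One has $s_1(a)=\max|\langle a,v\otimes v'\rangle|$, the maximum being over unit vectors, and a sup-norm bound is a power saving for this pairing when $v$ and $v'$ are of a special shape. The amplification method of Iwaniec and Sarnak \cite{IwaniecSarnak} was applied to zonal vectors by VanderKam \cite{VanderKam} over $\QQ$, and by Blomer and Michel \cite{BlomerMichel} over totally real fields. Other families of vectors, on other groups, were treated in \cite{HuSaha}, \cite{BHMM1} and \cite{BHMM2}. These works depend on the decay of the relevant matrix coefficients, which is not available for arbitrary $v$ and $v'$. We know of no earlier lower bound for the entropy of a general Hecke eigenform that tends to infinity with $D$.

In this paper, we solve the entanglement problem for the arithmetic model. Let $F$ be a totally real field of degree $d\geq 2$ with adele ring $\bA$, let $B$ be a totally definite quaternion algebra over $F$, and put
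\[
G:=B^\times/F^\times,\qquad G_\infty:=G(F\otimes\RR)\cong\SO(3)^d,\qquad Y:=G(F)\bs G(\bA)/K,
\]
where $K$ is a compact open subgroup of $G(\bA_f)$. We fix a nonzero ideal $\fn$ such that for every prime $\fp\nmid\fn$, the algebra $B$ splits at $\fp$ and $K$ has $K_\fp:=\PGL_2(\mathcal{O}_\fp)$ as a direct factor. Implied constants may always depend on $F$, $B$, $K$ and $\fn$.

For a unitary representation $V$ of $G_\infty$, let $\cA(V)$ be the space of functions $\phi:Y\to V$ satisfying $\phi(y\gamma)=\gamma^{-1}\phi(y)$ for all $\gamma\in G_\infty$. We give it the $L^2$-norm coming from the invariant probability measure. Since $Y/G_\infty$ is finite,
\begin{equation}\label{eq:pointwise}
\|\phi(y)\|\ll\|\phi\|,\qquad y\in Y.
\end{equation}
For $\fp\nmid\fn$, the self-adjoint Hecke operator $T_\fp$ on $\cA(V)$ is given by
\[
T_\fp\phi(y):=\Nm\fp^{-1/2}\sum_{h\in K_\fp\operatorname{diag}(\varpi_\fp,1)K_\fp/K_\fp}\phi(yh),
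\]
where $\varpi_\fp$ is a uniformizer. Let $H_k$ denote the irreducible representation of $\SO(3)$ of dimension $2k+1$. For $\bk=(k_1,\dotsc,k_d)$, write $H_\bk:=H_{k_1}\otimes\dotsb\otimes H_{k_d}$ and $|\bk|:=\max_i k_i$. An \emph{eigenform of weight $\bk$} is a unit vector of $\cA(H_\bk)$ which is an eigenvector of every $T_\fp$. A \emph{splitting} of $H_\bk$ is a factorization
\[
H_\bk=V\otimes V',\qquad V=\bigotimes_{i\in I}H_{k_i},\qquad V'=\bigotimes_{i\notin I}H_{k_i},\qquad D:=\dim V\leq\dim V',
\]
with $I\subset\{1,\dotsc,d\}$. Our result reads as follows.

\begin{theorem}\label{thm:main}
For any $0<\eta<1$, there is some $\delta=\delta(\eta,d)>0$ such that for every eigenform $\phi$ of any weight $\bk$, every splitting of $H_\bk$ and every $y\in Y$,
\begin{equation}\label{eq:main}
\sum_{1\leq i\leq D^{1-\eta}}s_i(\phi(y))^2\ll_\eta D^{-\delta}.
\end{equation}
In particular, uniformly for all $y$ with $\|\phi(y)\|\geq 1/\log D$,
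\begin{equation}\label{eq:entropy}
\Ent(\phi(y))=(1+o(1))\log D,\qquad D\to\infty,
\end{equation}
and there is some $\delta_0=\delta_0(d)>0$ such that for all unit vectors $v\in V$ and $v'\in V'$,
\begin{equation}\label{eq:supnorm}
\sup_{y\in Y}|\langle\phi(y),v\otimes v'\rangle|\ll D^{-\delta_0}.
\end{equation}
\end{theorem}

The theorem is unconditional, it admits no exceptional forms, and it does not require the $k_i$ to be of comparable size. By \eqref{eq:trivial}, the main term in \eqref{eq:entropy} is the largest possible. The scalar automorphic form $(\dim H_\bk)^{1/2}\langle\phi(\cdot),v\otimes v'\rangle$ has $L^2$-norm one, so \eqref{eq:supnorm} improves the local bound $(\dim H_\bk)^{1/2}$ for its sup-norm, with no assumption on $v$ and $v'$. There is no such statement for vectors that do not factorize, as one sees by pairing $\phi(y)$ with itself.

For a concrete example, take $F=\QQ(\sqrt5)$ and let $K$ come from the ring of icosians. Then $Y/G_\infty$ is a point, and $\phi$ is a spherical harmonic of bidegree $(k_1,k_2)$ on $S^2\times S^2$ with icosahedral symmetry. The theorem says that it is asymptotically orthogonal to every sum of at most $\min(k_1,k_2)^{1-\eta}$ functions of the form $v(z_1)v'(z_2)$.

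We use the amplifier of \cite{IwaniecSarnak}, but we do not estimate its geometric side by counting. Instead, a Cauchy--Schwarz inequality between the two groups of places produces automorphic forms with values in matrix algebras. On these, the Ramanujan bound is available, much as in the construction of quantum expanders from Cayley graphs \cite{Harrow}. It recovers exactly the trivial bound. A large sieve argument in the manner of Linnik and of Duke and Kowalski \cite{DukeKowalski} shows that only a few eigenforms can obstruct a saving, and it remains to prove that these are not themselves concentrated. We do this by a descent on the weight. Its main tool is Lemma~\ref{lemma:fourth}, which bounds a Schatten $4$-norm in terms of coherent states. This is a matrix analogue of the bounds for $L^4$-norms of eigenfunctions by their mass near geodesics \cite{Sogge}, which have been combined with amplification in \cite{Marshall} and \cite{HouHuang}.

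The exponents $\delta$ and $\delta_0$ can be computed from the proof, but they are very small. For zonal vectors, \eqref{eq:supnorm} is much weaker than the bound in \cite{BlomerMichel}. We also do not reach the finer predictions of the random model, namely $s_1(\phi(y))\ll_\eps D^{-1/2+\eps}$ and a bounded error term in \eqref{eq:entropy}.

\section{Reduction to a bound for positive amplifiers}\label{sec:reduction}

This section derives Theorem~\ref{thm:main} from an estimate for Hecke operators acting on functions of small support. From now on, $D$ is large in terms of all fixed parameters. This is no restriction, because for bounded $D$ the bounds \eqref{eq:main} and \eqref{eq:supnorm} follow from \eqref{eq:pointwise}. Implied constants may depend on the fixed exponents $\eta$, $\eta'$, $\beta$ and $t$ occurring below.

We begin with the spectral theory. The space $\cA(H_\bj)$ is the orthogonal sum of the spaces $\pi_f^K$, where $\pi$ runs through the automorphic representations of $G$ with $\pi_\infty\cong H_\bj$, each taken once. Let $\cB_\bj$ be an orthonormal basis adapted to this decomposition. It consists of eigenforms. Let $\cX$ be the finite group of idele class characters $\chi$ of $F$ that satisfy $\chi^2=1$ and are unramified at all $\fp\nmid\fn$. By the Jacquet--Langlands correspondence \cite{JacquetLanglands}, there are two possibilities for $g\in\cB_\bj$. Either $\bj=\mathbf{0}$ and $g$ is a multiple of $\chi\circ\operatorname{nrd}$ for some $\chi\in\cX$, or $g$ corresponds to a cuspidal representation $\pi_g$ of $\PGL_2(\bA)$ generated by a holomorphic Hilbert modular form of weight $(2j_1+2,\dotsc,2j_d+2)$. In the second case we call $g$ cuspidal.

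Put $T_{\fp^2}:=T_\fp^2-1$, and write $\lambda_g(\fp^\nu)$ for the eigenvalue of $T_{\fp^\nu}$ on an eigenform $g$. For cuspidal $g$, the Ramanujan conjecture is known \cite{Blasius}, so
\begin{equation}\label{eq:ramanujan}
|\lambda_g(\fp)|\leq2,\qquad|\lambda_g(\fp^2)|\leq3.
\end{equation}

Given $0<\eta<1$, let $L:=D^{\eta/4}$. By the Chebotarev density theorem, each of the $\#\cX$ possible sign patterns $(\chi(\fp))_{\chi\in\cX}$ is attained by $\gg L/\log L$ primes $\fp\nmid\fn$ with $L\leq\Nm\fp\leq2L$. Selecting equally many primes for each pattern, we obtain a set $\cP$ of such primes with
\begin{equation}\label{eq:balanced}
\#\cP\asymp\frac{L}{\log L},\qquad\sum_{\fp\in\cP}\chi(\fp)=0\quad\text{for all }1\neq\chi\in\cX.
\end{equation}
By an \emph{$\eta$-amplifier} we mean either of the two operators
\[
U=\frac{1}{\#\cP}\sum_{\fp\in\cP}T_{\fp^\nu},\qquad\nu\in\{1,2\}.
\]
Both are finite sums of right translations with positive coefficients. For any eigenform $g$, we have $|\lambda_g(\fp)|+|\lambda_g(\fp^2)|\geq1/2$. Hence, for a suitable $\nu$ and suitable signs, the self-adjoint operator $U_g:=(\#\cP)^{-1}\sum_{\fp\in\cP}\pm T_{\fp^\nu}$ has eigenvalue at least $1/4$ on $g$. It follows that for every $\psi$ of the same weight as $g$,
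\begin{equation}\label{eq:amplification}
|\langle\psi,g\rangle|\leq4\|U_g\psi\|.
\end{equation}

Next we introduce the spaces on which $U$ will act. We call a von Neumann algebra $\cM=\cM_1\otimes\dotsb\otimes\cM_d$ \emph{admissible} if each $\cM_i$ is either $L^\infty(S^2)$ or $\End(H_k)$ for some $k\geq0$. The group $G_\infty$ acts on $\cM$ by automorphisms. Let $\tau$ be the product of the invariant probability measures and the normalized traces of the factors, and write $\|a\|_p:=\tau(|a|^p)^{1/p}$, where $|a|:=(a^*a)^{1/2}$. Since
\[
\End(H_k)\cong H_0\oplus\dotsb\oplus H_{2k},\qquad L^2(S^2)\cong H_0\oplus H_1\oplus\dotsb,
\]
the representation $L^2(\cM)$ is multiplicity free. For each $H_\bj$ that occurs in it, we fix an equivariant isometry $\iota=\iota_1\otimes\dotsb\otimes\iota_d:H_\bj\to L^2(\cM)$. The functions $\iota(g)$, with $g\in\cB_\bj$ and $\bj$ occurring, form an orthonormal basis of $\cA(L^2(\cM))$. For $\Psi\in\cA(L^2(\cM))$, we denote by $\Psi_{\leq T}$ the part of its expansion with $|\bj|\leq T$.

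An \emph{$\eta$-small projection} is an element $P\in\cA(L^2(\cM))$ whose values are orthogonal projections in $\cM$ and which satisfies $\int_Y\tau(P(y))\,dy\leq D^{-\eta}$. We say that $\Psi$ has \emph{$\eta$-small support} if $\Psi=\Psi P$ for such a $P$. In this case,
\begin{equation}\label{eq:coefficient}
|\langle\Psi,\iota(g)\rangle|=|\langle\Psi,\iota(g)P\rangle|\leq\|\Psi\|\,\|\iota(g)P\|.
\end{equation}
Let $\theta_g$ be the eigenvalue of an $\eta$-amplifier $U$ on $g$. For each of the $O(1)$ non-cuspidal $g$, we have $\theta_g\ll L$ and $\|\iota(g)P\|^2\leq D^{-\eta}$. Therefore, for any $1\leq T\leq\infty$,
\begin{equation}\label{eq:expansion}
\|U\Psi_{\leq T}\|^2\ll D^{-\eta/2}\|\Psi\|^2+\sum_{|\bj|\leq T}\ \sum_{g\in\cB_\bj\text{ cuspidal}}|\theta_g|^2\,|\langle\Psi,\iota(g)\rangle|^2,
\end{equation}
where only the weights occurring in $L^2(\cM)$ are included. By \eqref{eq:ramanujan} and Bessel's inequality, every $\Psi$ of $\eta$-small support thus satisfies
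\begin{equation}\label{eq:borderline}
\|U\Psi\|\ll\|\Psi\|.
\end{equation}
What we need is a power saving over this bound, for weights up to $D$.

\begin{proposition}\label{prop:main}
For any $0<\eta<1$, there is some $\delta=\delta(\eta,d)>0$ such that for every admissible $\cM$, every $\Psi\in\cA(L^2(\cM))$ of $\eta$-small support and both $\eta$-amplifiers $U$,
\[
\|U\Psi_{\leq D}\|\ll D^{-\delta}\|\Psi\|.
\]
The implied constant does not depend on $\cM$.
\end{proposition}

Let us see how this gives Theorem~\ref{thm:main}. We use an inequality familiar from the work of Araki and Yamagami \cite{ArakiYamagami}: for two matrices $a,b$ of the same shape,
\begin{equation}\label{eq:trace}
|\tr(ab^*)|\leq\tr(|a||b|)^{1/2}\tr(|a^*||b^*|)^{1/2}.
\end{equation}
Indeed, if $a=u|a|$ and $b=u'|b|$ are polar decompositions, then $\tr(ab^*)$ is the trace of the product of $|a|^{1/2}|b|^{1/2}$ and $|b|^{1/2}u'^*u|a|^{1/2}$, and the Hilbert--Schmidt norms of these two matrices are the factors on the right of \eqref{eq:trace}.

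Now let $\phi$ be an eigenform with a splitting $V\otimes V'$, and let $0<\eta<1/3$. Regard $\phi(y)$ as a linear map $\overline{V'}\to V$. Let $\psi(y)$ be the part of its singular value decomposition with $s_i(\phi(y))^2>D^{2\eta-1}$. This truncation commutes with the action of $G_\infty$, so $\psi\in\cA(H_\bk)$, and $\langle\psi,\phi\rangle=\|\psi\|^2$. By \eqref{eq:pointwise}, each $\psi(y)$ has rank at most $D^{1-\eta}$. Hence $|\psi^*|$ and $|\psi|$, which take values in the admissible algebras $\End(V)$ and $\End(\overline{V'})$, have $\eta$-small support. Moreover, every weight occurring in $\End(V)$ satisfies $|\bj|\leq D$.

In the next two displays we use Hilbert--Schmidt norms. The change of normalization is harmless, as \eqref{eq:borderline} and Proposition~\ref{prop:main} are homogeneous. Let $U$ be the $\eta$-amplifier from which $U_\phi$ arises by changing signs. Expanding $\|U_\phi\psi\|^2$ as a double sum over translations, and applying \eqref{eq:trace} and then the Cauchy--Schwarz inequality, we find
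\[
\|U_\phi\psi\|^2\leq\bigl\|U|\psi|\bigr\|\cdot\bigl\|U|\psi^*|\bigr\|.
\]
We bound the first factor by \eqref{eq:borderline} and the second by Proposition~\ref{prop:main}. Together with \eqref{eq:amplification}, this yields
\[
\|\psi\|^4\leq16\|U_\phi\psi\|^2\ll D^{-\delta}\|\psi\|^2.
\]
Consequently, by \eqref{eq:pointwise},
\[
\sum_{i\leq D^{1-3\eta}}s_i(\phi(y))^2\leq\|\psi(y)\|^2+D^{-\eta}\ll D^{-\min(\delta,\eta)},
\]
which is \eqref{eq:main} with $3\eta$ in place of $\eta$. Keeping only the first term of \eqref{eq:main} gives \eqref{eq:supnorm}. Finally, the numbers $p_i$ attached to $\phi(y)$ are non-increasing with sum one, so $p_i\leq1/i$. If $\|\phi(y)\|\geq1/\log D$, then \eqref{eq:main} shows that
\[
\Ent(\phi(y))\geq\sum_{i>D^{1-\eta}}p_i\log i\geq\bigl(1-O(D^{-\delta}\log^2D)\bigr)(1-\eta)\log D.
\]
As $\eta$ is arbitrary, \eqref{eq:entropy} follows.

It remains to prove Proposition~\ref{prop:main}. The difficulty is that we cannot rule out a cuspidal $g$ of weight about $D$ with $\lambda_g(\fp)$ close to $2$ for all $\fp\in\cP$. If such a form had most of its mass on a small support, then \eqref{eq:borderline} would be sharp.

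\section{Counting large eigenvalues}\label{sec:counting}

Here we show that forms with a large eigenvalue $\theta_g$ are rare enough to be handled one at a time. Let $\mathfrak{F}_n(Q)$ be the set of cuspidal representations of $\GL_n(\bA)$ with central character of finite order and analytic conductor at most $Q$. Thorner and Zaman \cite[Theorem~1.1]{ThornerZaman} proved that for any $X,Q\geq1$, any $\eps>0$ and any complex numbers $b(\fa)$,
\begin{equation}\label{eq:large-sieve}
\sum_{\Pi\in\mathfrak{F}_n(Q)}\Bigl|\sum_{\Nm\fa\leq X}b(\fa)\lambda_\Pi(\fa)\Bigr|^2\ll_{n,\eps}(XQ)^\eps\bigl(X+Q^{n^2+n}\#\mathfrak{F}_n(Q)\bigr)\sum_{\Nm\fa\leq X}|b(\fa)|^2,
\end{equation}
where the inner sum on the left is restricted to ideals coprime to the conductor of $\Pi$. As recorded in the remarks after their theorem, $\#\mathfrak{F}_n(Q)\ll_n Q^{2n+1}$. So for $n\leq3$ and $X\geq Q^{19}$, the second factor on the right is $O(X)$.

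\begin{lemma}\label{lemma:few}
For any $0<\eta<1$ and $\beta>0$, there is some $\sigma=\sigma(\eta,\beta,d)>0$ such that for both $\eta$-amplifiers,
\[
\sum_{|\bj|\leq D}\#\{g\in\cB_\bj\text{ cuspidal}:|\theta_g|>D^{-\sigma}\}\ll D^\beta.
\]
\end{lemma}
\begin{proof}
We first attach to each cuspidal $g$ a cuspidal representation $\Pi_g$ of $\GL_2(\bA)$ or $\GL_3(\bA)$ such that
\begin{equation}\label{eq:theta}
\theta_g=\frac{1}{\#\cP}\sum_{\fp\in\cP}\lambda_{\Pi_g}(\fp),\qquad|\lambda_{\Pi_g}(\fp)|\leq4.
\end{equation}
If $\nu=1$, we take $\Pi_g:=\pi_g$. If $\nu=2$ and $\pi_g$ is not dihedral, we take the adjoint lift of $\pi_g$, which is cuspidal \cite{GelbartJacquet} and has eigenvalue $\lambda_g(\fp^2)$ at $\fp\nmid\fn$. Suppose finally that $\nu=2$ and that $\pi_g$ is induced from a character $\mu$ of a quadratic extension $F'/F$, with conjugate $\mu'$. The quadratic character $\chi$ of $F'/F$ satisfies $\pi_g\otimes\chi\cong\pi_g$, so it lies in $\cX$. The adjoint lift is $\chi\boxplus\Pi_g$, where $\Pi_g$ is induced from $\mu/\mu'$. Since $\pi_g$ is in the discrete series at every infinite place, so is $\Pi_g$, and hence $\Pi_g$ is cuspidal. We have $\lambda_g(\fp^2)=\chi(\fp)+\lambda_{\Pi_g}(\fp)$, and \eqref{eq:theta} follows from \eqref{eq:balanced}.

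Because $K$ is fixed, the finite conductors of $\pi_g$ and $\Pi_g$ are bounded. The archimedean parameters are $O(D)$, so $\Pi_g\in\mathfrak{F}_2(Q)\cup\mathfrak{F}_3(Q)$ with $Q:=D^{3d+1}$. Furthermore, the map $g\mapsto\Pi_g$ has fibres of bounded size. To see this, note first that $\dim\pi_f^K\ll1$ by uniform admissibility \cite{Bernstein}. When $\nu=2$, the representation $\Pi_g$ determines the adjoint lift of $\pi_g$ up to $\#\cX$ choices, and the adjoint lift determines $\pi_g$ up to a character twist \cite[Theorem~4.1.2]{Ramakrishnan}. The twisting character must be quadratic and unramified at all $\fp\nmid\fn$, so it belongs to $\cX$.

Fix an integer $r=r(\eta,d)$ with $L^r\geq Q^{19}$, and put $\sigma:=\min(\eta/10,\beta/3)/r$. Let $b$ be the indicator function of the products of $r$ distinct elements of $\cP$. By \eqref{eq:theta} and multiplicativity,
\[
r!\sum_\fa b(\fa)\lambda_{\Pi_g}(\fa)=(\#\cP)^r\theta_g^r+O\bigl((\#\cP)^{r-1}\bigr).
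\]
If $|\theta_g|>D^{-\sigma}$, then the right-hand side has absolute value $\gg(\#\cP)^rD^{-r\sigma}$, since $\#\cP\geq D^{\eta/5}$. By \eqref{eq:large-sieve} with $X=(2L)^r$ and a small enough $\eps$, the number of such $g$ is
\[
\ll(XQ)^\eps D^{2r\sigma}(L/\#\cP)^r\ll D^{3r\sigma}\leq D^\beta.\qedhere
\]
\end{proof}

To organize the descent, we name two assertions, depending on $0<t\leq1$ and $0<\eta<1$. Both are understood uniformly in the admissible algebra $\cM$, with $\delta$ depending only on $t$, $\eta$ and $d$.
\begin{description}
\item[$\Amp(t,\eta)$] There is a $\delta>0$ such that $\|U\Psi_{\leq D^t}\|\ll D^{-\delta}\|\Psi\|$ for all $\Psi$ of $\eta$-small support and both $\eta$-amplifiers $U$.
\item[$\Proj(t,\eta)$] There is a $\delta>0$ such that $\|\iota(g)P\|\ll D^{-\delta}$ for all $\eta$-small projections $P$ and all eigenforms $g$ whose weight $\bj$ occurs in $L^2(\cM)$ and satisfies $|\bj|\leq D^t$.
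\end{description}
Thus Proposition~\ref{prop:main} is $\Amp(1,\eta)$.

\begin{lemma}\label{lemma:proj-amp}
$\Proj(t,\eta)$ implies $\Amp(t,\eta)$.
\end{lemma}
\begin{proof}
Let $\beta$ be the exponent provided by $\Proj(t,\eta)$, and take $\sigma$ from Lemma~\ref{lemma:few}. In \eqref{eq:expansion}, the forms with $|\theta_g|\leq D^{-\sigma}$ contribute at most $D^{-2\sigma}\|\Psi\|^2$. There are $O(D^\beta)$ other forms, and by \eqref{eq:ramanujan} and \eqref{eq:coefficient}, each contributes $O(D^{-2\beta}\|\Psi\|^2)$.
\end{proof}

\section{Fourth moments at a single place}\label{sec:local}

This section concerns one copy of $\SO(3)$, and all its implied constants are absolute. Let $\cM$ be $L^\infty(S^2)$ or $\End(H_k)$, let $\iota:H_j\to L^2(\cM)$ be an equivariant isometry, and put $J:=2j+1$. We equip $\End(H_j)$ with the Hilbert--Schmidt norm and define an equivariant linear map
\[
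\Phi:\End(H_j)\to L^2(\cM),\qquad\Phi(vv'^*):=\iota(v)\iota(v')^*.
\]
Then $\|\iota(v)\|_4^4=\|\Phi(vv^*)\|_2^2$. For $0\leq l\leq2j$, the operator $\Phi^*\Phi$ acts on the copy of $H_l$ in $\End(H_j)$ by a scalar $w(l)\geq0$. We first show that $w(l)$ is well behaved outside two ranges of $l$.

\begin{lemma}\label{lemma:weights}
We have $w(l)\leq J$ for all $l$. Moreover, there is a real number $0\leq l_*\leq J$ such that
\[
w(l)\ll\frac{J^2}{l^2+J}\qquad\text{whenever }l\leq J/4\text{ and }l\notin[l_*/2,4l_*].
\]
\end{lemma}
\begin{proof}
Let $v_1,\dotsc,v_J$ be an orthonormal basis of $H_j$. The sums $\sum_a\iota(v_a)\iota(v_a)^*$ and $\sum_a\iota(v_a)^*\iota(v_a)$ are invariant, so both equal the scalar $J$. Hence $\Phi/J$ is unital and completely positive, and $\tau\circ\Phi=\tr$. The Schwarz inequality for such maps gives $\Phi(X)^*\Phi(X)\leq J\Phi(X^*X)$, and applying $\tau$ shows that $w(l)\leq J$. Also,
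\begin{equation}\label{eq:total}
\sum_l(2l+1)w(l)=\sum_{a,b}\|\iota(v_a)\iota(v_b)^*\|_2^2=J^2.
\end{equation}
It now suffices to prove $w(l)\ll J^2/l^2$ in the stated range. By \eqref{eq:total}, we may assume that $l>100$.

Suppose first that $\cM=L^\infty(S^2)$. Then $w(l)=\frac12J^2\int_{-1}^1\mathsf{P}_j^2\mathsf{P}_l$, where $\mathsf{P}_n$ is the Legendre polynomial. This vanishes for odd $l$. For $l=2m$, the formula of Adams \cite{Adams} gives
\[
w(2m)=\frac{J^2A(m)^2A(j-m)}{(2j+2m+1)A(j+m)},\qquad A(n):=4^{-n}\binom{2n}{n}\asymp(n+1)^{-1/2}.
\]
So $w(l)\ll J/l\leq J^2/l^2$ for $l\leq J/4$, and any $l_*$ will do.

Now let $\cM=\End(H_k)$, and put $N:=2k+1$, so that $J<2N$. Racah's formula for the product of two tensor operators \cite[\S7.1]{Edmonds} expresses $w$ by a $6j$-symbol:
\[
w(n)=NJ^2f_n^2,\qquad f_n:=\begin{Bmatrix}n&j&j\\k&k&k\end{Bmatrix}\in\RR.
\]
For these arguments, and for $1\leq n\leq J/2$, the three-term recurrence of Schulten and Gordon \cite{SchultenGordon} reads
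\begin{equation}\label{eq:recurrence}
(n+1)b_{n+1}f_{n+1}+(2n+1)a_nf_n+nb_nf_{n-1}=0,
\end{equation}
where
\[
a_n:=2j(j+1)-n(n+1),\qquad b_n:=\sqrt{(J^2-n^2)(N^2-n^2)}.
\]
For $0\leq n\leq J/2$, we have $0<a_n\leq J^2/2$ and $a_n\asymp J^2$. We define $l_*\in[0,J]$ by $l_*^2:=J^2-(2j(j+1)/N)^2$, which is possible because $2j(j+1)<JN$. Expanding both sides verifies that
\begin{equation}\label{eq:turning}
b_n^2=a_na_{n-1}+N^2(l_*^2-n^2).
\end{equation}

Assume first that $4l_*<l\leq J/4$, and let $l/2\leq n\leq2l$. Since $a_{n-1}=a_n+2n$ and $n>2l_*$, we get from \eqref{eq:turning} that
\[
b_{n+1}^2\leq b_n^2\leq a_n^2+4nN^2-\tfrac34n^2N^2\leq a_n^2.
\]
Then \eqref{eq:recurrence} gives $(2n+1)|f_n|\leq(n+1)|f_{n+1}|+n|f_{n-1}|$. In other words, $n(|f_n|-|f_{n-1}|)$ is non-decreasing in this range. According to its sign at $n=l$, we have $|f_n|\geq|f_l|$ either for all $l/2\leq n\leq l$ or for all $l\leq n\leq2l$. In both cases, \eqref{eq:total} yields $l^2w(l)\ll J^2$.

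Assume finally that $l<l_*/2$ and $l\leq J/4$. With $u_n:=((2n+1)a_n)^{1/2}f_n$, the recurrence becomes
\begin{equation}\label{eq:symmetric}
c_{n+1}u_{n+1}+u_n+c_nu_{n-1}=0,\qquad c_n:=\frac{nb_n}{\sqrt{(4n^2-1)a_na_{n-1}}}.
\end{equation}
By \eqref{eq:turning},
\[
\gamma_n:=c_n^2-\frac14=\frac{1}{4(4n^2-1)}+\frac{n^2N^2(l_*^2-n^2)}{(4n^2-1)a_na_{n-1}}.
\]
On the interval $l/3\leq n\leq l$, both summands are positive and have logarithmic derivative $O(1/l)$ as functions of $n$. For indices in this interval, we therefore have
\begin{equation}\label{eq:gamma}
\gamma_n\asymp\gamma_l\gg l^{-2},\qquad\gamma_{n+1}-\gamma_n\ll\gamma_n/l.
\end{equation}
We use a quadratic form of the kind employed by Dombrowski and Nevai \cite{DombrowskiNevai}, namely
\[
E_n:=c_n^2(u_n^2+u_{n-1}^2)+c_nu_nu_{n-1}=\Bigl(c_nu_{n-1}+\frac{u_n}{2}\Bigr)^2+\gamma_nu_n^2.
\]
Two identities follow directly from \eqref{eq:symmetric}:
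\[
E_{n+1}-E_n=(\gamma_{n+1}-\gamma_n)u_n^2,\qquad E_{n+1}+E_n=c_n^2u_{n-1}^2+(c_n^2+c_{n+1}^2-1)u_n^2+c_{n+1}^2u_{n+1}^2.
\]
The first one and \eqref{eq:gamma} give $E_{n+1}\leq(1+O(1/l))E_n$. Hence $\gamma_lu_l^2\leq E_l\ll E_n$ for all $l/3\leq n\leq l$. The second one gives
\[
E_{n+1}+E_n=\tfrac14(u_{n-1}^2-2u_n^2+u_{n+1}^2)+O\bigl(\gamma_l(u_{n-1}^2+u_n^2+u_{n+1}^2)\bigr).
\]
Multiply this by $W(n/l)$, where $W$ is a fixed smooth function that is positive on $(1/2,9/10)$ and zero elsewhere. Summing over $n$, and summing by parts twice in the first term, we obtain
\[
l\gamma_lu_l^2\ll(l^{-2}+\gamma_l)\sum_{n\leq l}u_n^2\ll\gamma_l\sum_{n\leq l}u_n^2.
\]
Since $u_n^2\asymp(2n+1)w(n)/N$, this and \eqref{eq:total} again yield $l^2w(l)\ll J^2$.
\end{proof}

Next we restate this lemma as an inequality between positive operators, so that it can be tensored over the places. For $z\in S^2$, let $e_z\in H_j$ be the coherent state at $z$, that is, a unit vector of highest weight for the rotations about $z$. The phases are chosen measurably and play no role. With $dz$ the invariant probability measure, Schur's lemma and the explicit form of $e_z$ give
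\begin{equation}\label{eq:coherent}
J\int_{S^2}e_ze_z^*\,dz=1,\qquad|\langle e_z,e_{z'}\rangle|=(1-x(z,z'))^j,\qquad x(z,z'):=\frac{|z-z'|^2}{4}.
\end{equation}
For fixed $z$, the quantity $x(z,z')$ is uniformly distributed in $[0,1]$. For a bounded measurable function $\omega$ on $[0,1]$, define an operator on $\End(H_j)$ by
\[
\cT_\omega(X):=J^2\int_{S^2}\int_{S^2}\omega(x(z,z'))\,e_ze_z^*\,X\,e_{z'}e_{z'}^*\,dz\,dz'.
\]

\begin{lemma}\label{lemma:majorant}
There are absolute constants $c,c'\geq2$ such that, with $\xi:=(l_*^2+J)/J^2\leq2$ and
\[
\omega(x):=\frac{1}{x+1/J}+J\,\mathbf{1}_{[\xi/c,\,c\xi]}(x)+J\,\mathbf{1}_{[1/c,\,c]}(x),
\]
we have $\Phi^*\Phi\leq c'\cT_\omega$.
\end{lemma}
\begin{proof}
Every operator $\cT_\omega$ is equivariant, it is positive if $\omega\geq0$, and $\cT_1$ is the identity. So it acts on the copy of $H_l$ in $\End(H_j)$ by $\int\omega\,dq_l$, where $q_l$ is a probability measure on $[0,1]$ that does not depend on $\omega$. We locate $q_l$ by its first two moments.

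Let $S_1,S_2,S_3$ be the spin operators on $H_j$, so that $\sum_aS_a^2=j(j+1)$ and $[S_1,S_2]=iS_3$, and cyclically. We have (see \cite{Lieb})
\[
J\int z_a\,e_ze_z^*\,dz=\frac{S_a}{j+1},\qquad J\int z_az_b\,e_ze_z^*\,dz=\frac{S_aS_b+S_bS_a+(j+1)\delta_{ab}}{(j+1)(2j+3)}.
\]
Let $X$ lie in the copy of $H_l$, and put $\Lambda:=l(l+1)$ and $\alpha:=j(j+1)-\Lambda/2$. The equation $\sum_a[S_a,[S_a,X]]=\Lambda X$ gives $\sum_aS_aXS_a=\alpha X$. From this and the commutation relations,
\[
\sum_{a,b}(S_aS_b+S_bS_a)X(S_aS_b+S_bS_a)=(4\alpha^2-2\alpha)X.
\]
Since $1-2x(z,z')=\sum_az_az'_a$, we conclude that
\[
\int(1-2x)\,dq_l=\frac{\alpha}{(j+1)^2},\qquad\int(1-2x)^2\,dq_l=\frac{4\alpha^2-2\alpha+(4j+3)(j+1)^2}{(j+1)^2(2j+3)^2}.
\]
Equivalently,
\[
m_l:=\int x\,dq_l=\frac{\Lambda+J+1}{(J+1)^2},\qquad\int x^2\,dq_l=\frac{\Lambda^2+(4J+6)\Lambda+2(J+1)(J+2)}{(J+1)^2(J+2)^2}.
\]
The last numerator is at most $2(\Lambda+J+1)(\Lambda+J+2)$, so the second moment is at most $2m_l^2$. The Paley--Zygmund and Markov inequalities now give
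\[
q_l([m_l/2,16m_l])\geq\frac18-\frac1{16}=\frac1{16}.
\]

It is thus enough to check that $w(l)\ll\omega(x)$ for $m_l/2\leq x\leq16m_l$. Note that $m_l\asymp(l^2+J)/J^2$. If $l\in[l_*/2,4l_*]$, then $m_l\asymp\xi$, and if $l>J/4$, then $m_l\asymp1$. In these two cases $\omega(x)\geq J\geq w(l)$, provided that $c$ is large enough. For all other $l$, Lemma~\ref{lemma:weights} gives $w(l)\ll1/m_l\ll1/(x+1/J)$.
\end{proof}

\section{Passing to coherent states}\label{sec:coherent}

We return to $d$ places, and first explain the plan. If an eigenform of weight $\bj$ has substantial mass on a small projection, then its fourth moment is large, and we deduce that its coherent state transform has substantial mass on a small set. The absolute value of this transform varies only at the scale $j_i^{-1/2}$ in the $i$th variable. When we amplify it, we therefore meet only eigenforms of weight about $\sqrt{|\bj|}$. This reduction of the weight drives the descent.

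Let $Z:=(S^2)^d$ and $J_i:=2j_i+1$. For $z=(z_1,\dotsc,z_d)\in Z$, put $e_z:=e_{z_1}\otimes\dotsb\otimes e_{z_d}\in H_\bj$. By \eqref{eq:coherent}, the map
\[
\cC:H_\bj\to L^2(Z),\qquad\cC v(z):=(\dim H_\bj)^{1/2}\langle v,e_z\rangle
\]
is an isometry, and for any $f\in L^2(Z)$,
\begin{equation}\label{eq:kernel}
|\cC\cC^*f(z)|\leq(\kappa*|f|)(z):=\int_Z\prod_{i=1}^dJ_i\bigl(1-x(z_i,z'_i)\bigr)^{j_i}\,|f(z')|\,dz'.
\end{equation}
The kernel $\kappa$ has total mass $\prod_iJ_i/(j_i+1)\leq2^d$.

\begin{lemma}\label{lemma:fourth}
Let $\cM$ be admissible, and let $H_\bj$ occur in $L^2(\cM)$ with $|\bj|\leq D$. Then for any $f\in L^\infty(Z)$,
\[
\|\iota(\cC^*f)\|_4^4\ll(\log D)^{2d}\,\|f\|_\infty^2\,\|f\|_2^2.
\]
\end{lemma}
\begin{proof}
Let $\omega_i$ be the function given by Lemma~\ref{lemma:majorant} at the $i$th place. Inequalities between positive operators are preserved by tensor products. Evaluating the resulting inequality at $vv^*$, we get for every $v\in H_\bj$ that
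\begin{equation}\label{eq:tensor}
\|\iota(v)\|_4^4\ll\int_Z\int_Z\prod_{i=1}^d\omega_i(x(z_i,z'_i))\,|\cC v(z)|^2\,|\cC v(z')|^2\,dz\,dz'.
\end{equation}
The indicator terms of $\omega_i$ may have a large integral. We will cut $f$ into boundedly many pieces on which the large ones do not contribute.

Put $R:=(\log D)^2$. Each of the two indicator terms of $\omega_i$ has the form $J_i\mathbf{1}_{[\zeta/c,c\zeta]}$ with $\zeta\leq2$. Call such a term \emph{heavy} if $\zeta J_i>R$, and let $\omega'_i$ be $\omega_i$ without its heavy terms. Then $\int_0^1\omega'_i\ll R$. We measure distances on $S^2$ by the metric $\sqrt{x(z,z')}$, and we set $\rho_i:=\frac14\sqrt{R/(cJ_i)}$.

Consider a heavy term, and put $r:=\sqrt{\zeta/c}\geq4\rho_i$. The term is supported on pairs of points whose distance lies in $[r,cr]$. Divide $S^2$ into the Voronoi cells of a maximal $r/8$-separated set. Each cell has diameter at most $r/4$ and lies within distance $2cr$ of only $O(1)$ other cells. By greedy colouring, we can group the cells into $O(1)$ classes so that two points of the same class have distance at most $r/4$ or more than $2cr$. The heavy term then vanishes on all pairs of points from the $\rho_i$-neighbourhood of any one class.

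At each place, take the common refinement of these partitions over the heavy terms, or the trivial partition if there are none. This divides $Z$ into $O(1)$ product sets $\Omega=\prod_i\Omega_i$. By the triangle inequality, it suffices to bound $\|\iota(v)\|_4$ for $v:=\cC^*(f\mathbf{1}_\Omega)$. By \eqref{eq:kernel},
\[
\|\cC v\|_\infty\leq2^d\|f\|_\infty,\qquad\|\cC v\|_2\leq\|f\|_2.
\]
Let $\Omega^+$ be the product of the $\rho_i$-neighbourhoods of the $\Omega_i$. On $\Omega^+\times\Omega^+$, we may replace $\omega_i$ by $\omega'_i$ in \eqref{eq:tensor}. Using $2|\cC v(z)|^2|\cC v(z')|^2\leq|\cC v(z)|^4+|\cC v(z')|^4$, we see that this part of the integral is at most
\[
\prod_{i=1}^d\Bigl(\int_0^1\omega'_i\Bigr)\cdot\|\cC v\|_4^4\ll R^d\,\|f\|_\infty^2\,\|f\|_2^2.
\]
If $z\notin\Omega^+$, then some $z_i$ has distance at least $\rho_i$ from $\Omega_i$. The $i$th place then has a heavy term, so $J_i>R/2$ and $j_i\geq J_i/3$. Hence \eqref{eq:kernel} gives
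\[
|\cC v(z)|\leq(2D+1)^de^{-j_i\rho_i^2}\|f\|_\infty\leq(2D+1)^de^{-R/(48c)}\|f\|_\infty.
\]
As $\omega_i\leq3J_i\ll D$ and $e^{-R/(48c)}$ is smaller than any fixed power of $D$, the rest of the integral in \eqref{eq:tensor} is $O(\|f\|_\infty^2\|f\|_2^2)$.
\end{proof}

For an eigenform $g$, we regard $\cC g$ as a function on $Y\times Z$, where it has $L^2$-norm one. Our third assertion is the following, again with $\delta$ depending only on $t$, $\eta$ and $d$.
\begin{description}
\item[$\Coh(t,\eta)$] There is a $\delta>0$ such that $\bigl\|\cC g\cdot\mathbf{1}_{|\cC g|^2>D^\eta}\bigr\|_{L^2(Y\times Z)}\ll D^{-\delta}$ for all eigenforms $g$ whose weight satisfies $|\bj|\leq D^t$.
\end{description}

\begin{lemma}\label{lemma:coh-proj}
If $0<\eta'<\eta<1$, then $\Coh(t,\eta')$ implies $\Proj(t,\eta)$.
\end{lemma}
\begin{proof}
Write $\cC g=f_1+f_2$, where $f_1$ is the part with $|\cC g|^2>D^{\eta'}$. Then $g(y)=\cC^*f_1(y)+\cC^*f_2(y)$ for every $y$. Let $P$ be an $\eta$-small projection. By $\Coh(t,\eta')$,
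\[
\|\iota(\cC^*f_1)P\|\leq\|f_1\|\ll D^{-\delta}.
\]
By H\"older's inequality in $\cM$, the Cauchy--Schwarz inequality on $Y$ and Lemma~\ref{lemma:fourth},
\[
\|\iota(\cC^*f_2)P\|^4\leq\int_Y\|\iota(\cC^*f_2(y))\|_4^4\,dy\cdot\int_Y\tau(P(y))\,dy\ll(\log D)^{2d}D^{\eta'-\eta}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:amp-coh}
$\Amp(2t/3,\eta)$ implies $\Coh(t,\eta)$.
\end{lemma}
\begin{proof}
Let $g$ be an eigenform of weight $\bj$ with $|\bj|\leq D^t$, and put
\[
P:=\mathbf{1}_{|\cC g|^2>D^\eta},\qquad\Psi:=|\cC g|P,\qquad\psi:=\cC^*(P\,\cC g).
\]
None of these depends on the phases of the vectors $e_z$, and all three are equivariant. Thus $\psi\in\cA(H_\bj)$, while $P$ and $\Psi$ belong to $\cA(L^2(\cM))$ for the admissible algebra $\cM=L^\infty(Z)$. By Markov's inequality, $P$ is an $\eta$-small projection.

We have $\langle\psi,g\rangle=\|\Psi\|^2$, and $|\cC\psi|\leq\kappa*\Psi$ by \eqref{eq:kernel}. Let $U$ be the $\eta$-amplifier from which $U_g$ arises. As its coefficients are positive,
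\[
|\cC U_g\psi|\leq U|\cC\psi|\leq U(\kappa*\Psi)=\kappa*U\Psi
\]
holds pointwise. Since $\cC$ is an isometry, \eqref{eq:amplification} gives
\begin{equation}\label{eq:smoothed}
\|\Psi\|^2\leq4\|\kappa*U\Psi\|.
\end{equation}

Convolution with $\kappa$ acts on $H_\bl\subset L^2(Z)$ by a scalar, which is a product over the places. For one place, with indices omitted, Rodrigues' formula evaluates the factor as
\[
J\int_0^1(1-x)^j\mathsf{P}_l(1-2x)\,dx=\frac{J}{j+1}\prod_{a=0}^{l-1}\frac{j-a}{j+a+2}.
\]
This vanishes for $l>j$. For $l\leq j$, it lies between $0$ and $2\exp(-l^2/(2j+2))$, because the $a$th term of the product is at most $1-(a+1)/(j+1)$. So the scalar is always at most $2^d$, and it is at most $2^d\exp(-D^{t/3}/4)$ if $|\bl|>D^{2t/3}$. By \eqref{eq:smoothed}, $\Amp(2t/3,\eta)$ and \eqref{eq:borderline},
\[
\|\Psi\|^2\ll\|U\Psi_{\leq D^{2t/3}}\|+\exp(-D^{t/3}/4)\|U\Psi\|\ll D^{-\delta}\|\Psi\|.
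\]
Hence $\|\Psi\|\ll D^{-\delta}$, which is $\Coh(t,\eta)$.
\end{proof}

\section{The endgame}

Fix $0<\eta<1$, and put $t_m:=(2/3)^m$. Choose an integer $n\geq1$ with $dt_n<\eta/2$, and numbers
\[
\eta/2=\eta_n<\eta_{n-1}<\dotsb<\eta_0<\eta.
\]
If $g$ is an eigenform of weight $\bj$ with $|\bj|\leq D^{t_n}$, then $|\cC g|^2\ll\dim H_\bj\ll D^{dt_n}$ by \eqref{eq:pointwise}. For large $D$, the set where $|\cC g|^2>D^{\eta_n}$ is therefore empty, and $\Coh(t_n,\eta_n)$ holds.

For $m=n,n-1,\dotsc,1$ in turn, Lemmata~\ref{lemma:coh-proj}, \ref{lemma:proj-amp} and \ref{lemma:amp-coh} give
\[
\Coh(t_m,\eta_m)\ \Longrightarrow\ \Proj(t_m,\eta_{m-1})\ \Longrightarrow\ \Amp(t_m,\eta_{m-1})\ \Longrightarrow\ \Coh(t_{m-1},\eta_{m-1}).
\]
We arrive at $\Coh(1,\eta_0)$. One more application of Lemmata~\ref{lemma:coh-proj} and \ref{lemma:proj-amp} yields $\Proj(1,\eta)$ and then $\Amp(1,\eta)$. The number of steps, and the exponent produced at each of them, depend only on $\eta$ and $d$.

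This proves Proposition~\ref{prop:main}, and by Section~\ref{sec:reduction}, Theorem~\ref{thm:main} follows.

\begin{thebibliography}{BHMM26}

\bibitem[Ada78]{Adams} J.~C. Adams, \emph{On the expression of the product of any two Legendre's coefficients by means of a series of Legendre's coefficients}, Proc. Roy. Soc. London \textbf{27} (1878), 63--71.

\bibitem[AY81]{ArakiYamagami} H.~Araki and S.~Yamagami, \emph{An inequality for Hilbert--Schmidt norm}, Comm. Math. Phys. \textbf{81} (1981), 89--96.

\bibitem[BL02]{BandyopadhyayLakshminarayan} J.~N. Bandyopadhyay and A.~Lakshminarayan, \emph{Testing statistical bounds on entanglement using quantum chaos}, Phys. Rev. Lett. \textbf{89} (2002), 060402.

\bibitem[Ber74]{Bernstein} J.~Bernstein, \emph{All reductive $p$-adic groups are tame}, Funct. Anal. Appl. \textbf{8} (1974), 91--93.

\bibitem[Bla06]{Blasius} D.~Blasius, \emph{Hilbert modular forms and the Ramanujan conjecture}, in: Noncommutative geometry and number theory, Aspects Math. E37, Vieweg, 2006, 35--56.

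\bibitem[BHMM22]{BHMM1} V.~Blomer, G.~Harcos, P.~Maga and D.~Mili\'cevi\'c, \emph{Beyond the spherical sup-norm problem}, J. Math. Pures Appl. \textbf{168} (2022), 1--64.

\bibitem[BHMM26]{BHMM2} V.~Blomer, G.~Harcos, P.~Maga and D.~Mili\'cevi\'c, \emph{The non-spherical sup-norm problem for $\mathrm{GL}(n)$ and generalized spherical functions}, arXiv:2609.19121.

\bibitem[BM13]{BlomerMichel} V.~Blomer and P.~Michel, \emph{Hybrid bounds for automorphic forms on ellipsoids over number fields}, J. Inst. Math. Jussieu \textbf{12} (2013), 727--758.

\bibitem[DN86]{DombrowskiNevai} J.~Dombrowski and P.~Nevai, \emph{Orthogonal polynomials, measures and recurrence relations}, SIAM J. Math. Anal. \textbf{17} (1986), 752--759.

\bibitem[DK00]{DukeKowalski} W.~Duke and E.~Kowalski, \emph{A problem of Linnik for elliptic curves and mean-value estimates for automorphic representations}, Invent. Math. \textbf{139} (2000), 1--39.

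\bibitem[Edm57]{Edmonds} A.~R. Edmonds, \emph{Angular momentum in quantum mechanics}, Princeton University Press, 1957.

\bibitem[GJ78]{GelbartJacquet} S.~Gelbart and H.~Jacquet, \emph{A relation between automorphic representations of $\mathrm{GL}(2)$ and $\mathrm{GL}(3)$}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{11} (1978), 471--542.

\bibitem[Har08]{Harrow} A.~W. Harrow, \emph{Quantum expanders from any classical Cayley graph expander}, Quantum Inf. Comput. \textbf{8} (2008), 715--721.

\bibitem[HKFB20]{HerrmannEtAl} T.~Herrmann, M.~F.~I. Kieler, F.~Fritzsch and A.~B\"acker, \emph{Entanglement in coupled kicked tops with chaotic dynamics}, Phys. Rev. E \textbf{101} (2020), 022221.

\bibitem[HH26]{HouHuang} J.~Hou and X.~Huang, \emph{$L^q$-norm bounds for arithmetic eigenfunctions via microlocal Kakeya--Nikodym estimate}, arXiv:2602.05697.

\bibitem[HS20]{HuSaha} Y.~Hu and A.~Saha, \emph{Sup-norms of eigenfunctions in the level aspect for compact arithmetic surfaces, II: newforms and subconvexity}, Compos. Math. \textbf{156} (2020), 2368--2398.

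\bibitem[IS95]{IwaniecSarnak} H.~Iwaniec and P.~Sarnak, \emph{$L^\infty$ norms of eigenfunctions of arithmetic surfaces}, Ann. of Math. (2) \textbf{141} (1995), 301--320.

\bibitem[JL70]{JacquetLanglands} H.~Jacquet and R.~P. Langlands, \emph{Automorphic forms on $\mathrm{GL}(2)$}, Lecture Notes in Math. 114, Springer, 1970.

\bibitem[Lie73]{Lieb} E.~H. Lieb, \emph{The classical limit of quantum spin systems}, Comm. Math. Phys. \textbf{31} (1973), 327--340.

\bibitem[LPS86]{LPS} A.~Lubotzky, R.~Phillips and P.~Sarnak, \emph{Hecke operators and distributing points on the sphere I}, Comm. Pure Appl. Math. \textbf{39} (1986), S149--S186.

\bibitem[Mar16]{Marshall} S.~Marshall, \emph{Geodesic restrictions of arithmetic eigenfunctions}, Duke Math. J. \textbf{165} (2016), 463--508.

\bibitem[Pag93]{Page} D.~N. Page, \emph{Average entropy of a subsystem}, Phys. Rev. Lett. \textbf{71} (1993), 1291--1294.

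\bibitem[Ram00]{Ramakrishnan} D.~Ramakrishnan, \emph{Modularity of the Rankin--Selberg $L$-series, and multiplicity one for $\mathrm{SL}(2)$}, Ann. of Math. (2) \textbf{152} (2000), 45--111.

\bibitem[SG75]{SchultenGordon} K.~Schulten and R.~G. Gordon, \emph{Exact recursive evaluation of $3j$- and $6j$-coefficients for quantum-mechanical coupling of angular momenta}, J. Math. Phys. \textbf{16} (1975), 1961--1970.

\bibitem[Sog11]{Sogge} C.~D. Sogge, \emph{Kakeya--Nikodym averages and $L^p$-norms of eigenfunctions}, Tohoku Math. J. (2) \textbf{63} (2011), 519--538.

\bibitem[TZ21]{ThornerZaman} J.~Thorner and A.~Zaman, \emph{An unconditional $\mathrm{GL}_n$ large sieve}, Adv. Math. \textbf{378} (2021), 107529.

\bibitem[Van97]{VanderKam} J.~M. VanderKam, \emph{$L^\infty$ norms and quantum ergodicity on the sphere}, Internat. Math. Res. Notices (1997), no.~7, 329--347.

\end{thebibliography}

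\end{document}
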